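\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, url}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{\mathbb{E}}

\title{\vspace{-0.7cm}A maximum principle for dominating graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is dominating if its normalised homomorphism density is always at least that of each of its subgraphs. Conlon and Lee proved that a graph has this property whenever it admits a layered percolating sequence and its layers can be relocated. We give a short proof of their theorem, in which the choice of one extremal subgraph replaces an infinite iteration of the Cauchy--Schwarz inequality. We also give an elementary proof of their headline application, that the $1$-subdivision of $K_{n,n}$ is dominating.
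\end{abstract}

\section{Introduction}

Let $W$ be a \emph{graphon}, that is, a symmetric measurable function $[0,1]^2\to[0,1]$. For a graph $H$, write
\[t_H(W)=\EE\Big[\prod_{uv\in E(H)}W(x_u,x_v)\Big]\]
for the \emph{homomorphism density} of $H$ in $W$, where the $x_v$ are independent and uniform in $[0,1]$. Given graphs $H$ and $H'$, each with at least one edge, $H$ is said to \emph{dominate} $H'$ if every graphon $W$ satisfies
\[t_H(W)^{1/e(H)}\geq t_{H'}(W)^{1/e(H')}.\]
A graph is \emph{dominating} if it dominates each of its subgraphs that has an edge.

Inequalities of this kind have a long history. Sidorenko~\cite{S93} conjectured that every bipartite graph dominates $K_2$, though a counterexample has recently been announced~\cite{O26}. Paths of even length are dominating by a theorem of Godsil (see~\cite{ES82}). Hatami~\cite{H10} showed that the same holds for \emph{weakly norming} graphs, those for which $t_H(|W|)^{1/e(H)}$ is a norm, and Conlon and Lee~\cite{CL17} used reflection groups to construct many such graphs. In a later paper, they proved the following general criterion for domination~\cite[Theorem~3.5]{CL24}, whose terms we define in Section~\ref{sec:perc}.

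\begin{theorem}[Conlon--Lee]\label{thm:main}
Every graph which has a layered percolating sequence whose layers can be relocated is dominating.
\end{theorem}

Their leading application~\cite[Theorem~1.1]{CL24} is to a family of graphs which are not in general weakly norming.

\begin{theorem}[Conlon--Lee]\label{thm:subdiv}
For every $n\geq 1$, subdividing each edge of $K_{n,n}$ once gives a dominating graph.
\end{theorem}

The original proof of Theorem~\ref{thm:main} organises applications of the Cauchy--Schwarz inequality and relocations into a tree, tracks the exponents at its leaves, repeatedly grafts on further trees and then passes to a limit. The case of one layer is quoted from~\cite{CL17}, where it is proved by a similar limiting process. To reach Theorem~\ref{thm:subdiv}, Conlon and Lee also invoke their percolation theorem for reflection groups~\cite{CL17} and a density inequality of Lee~\cite[Theorem~2.7]{L21}. Baek, Conlon and Lee~\cite{BCL} have since simplified the group-theoretic input, but we know of no earlier simplification of the proof of Theorem~\ref{thm:main}.

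Here we prove both theorems from first principles. We fix $W$ and consider only those subgraphs $J$ which maximise $t_J(W)^{1/e(J)}$. This family is closed under both reflection and relocation, and an extremal choice within it shows that it contains the whole graph. There are no trees, exponents to track or limits, and the case of one layer needs no separate treatment. For Theorem~\ref{thm:subdiv}, we use a smaller relocation than that in~\cite{CL24}, consisting of just two stars, so that Lee's inequality is replaced by $\EE[f^2]\geq\EE[f]^2$.

The idea of reflecting a maximiser is not new. It appears in the proof of the chessboard estimate by Fr\"ohlich, Israel, Lieb and Simon~\cite{FILS78} (see also~\cite{B09}) and in Lov\'asz's proof~\cite[Section~14.1]{L12} that hypercubes are weakly norming. Folding, layers and relocation are all taken from~\cite{CL17,CL24}. Our contribution is to see that the maximiser argument, run over subgraphs of all sizes at once, handles relocations as well as reflections.

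We prove Theorem~\ref{thm:main} in Section~\ref{sec:perc}. In Section~\ref{sec:examples}, we deduce Theorem~\ref{thm:subdiv} and its extension to $K_{2,s}$-replacements, and we close with two brief remarks.

\section{Layered percolation}\label{sec:perc}

We begin with the definitions from~\cite{CL24}. Since isolated vertices do not affect densities, we identify subgraphs of $H$ with their edge sets, taking $t_\emptyset(W)=1$.

A \emph{cut involution} of $H$ is an automorphism $\phi=\phi^{-1}$, together with a partition $V(H)=L\cup X\cup R$, such that $\phi$ fixes each vertex of $X$, exchanges $L$ and $R$, and no edge joins $L$ to $R$. (In~\cite{CL24}, $H$ is also taken to be connected, but we will not need this.) It has two \emph{half-folding maps}: $\phi^+$ agrees with $\phi$ on $R$ and with the identity elsewhere, while $\phi^-$ agrees with $\phi$ on $L$ and with the identity elsewhere. Every edge lies in $L\cup X$ or in $R\cup X$, so each of these maps $\psi$ satisfies
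\begin{equation}\label{eq:edge}
\psi(e)\in\{e,\phi(e)\}\quad\text{for all } e\in E(H).
\end{equation}
In particular, we may regard $\psi$ as a map from $E(H)$ to itself. The preimage $\psi^{-1}(J)$ of an edge set $J$ consists of one half of $J$ together with the mirror image of that half.

Suppose that $E(H)$ is partitioned into \emph{layers} $H_1,\dots,H_k$ and that we have chosen a \emph{seed} $e_i\in H_i$ for each $i\in[k]$. A \emph{layered percolating sequence} is a sequence of edge sets $J_0,\dots,J_N$ with $J_0=\{e_1,\dots,e_k\}$, $J_N=E(H)$ and $J_\ell=\psi_\ell^{-1}(J_{\ell-1})$ for $1\leq \ell\leq N$, where each $\psi_\ell$ is a half-folding map of a cut involution that preserves every layer. When $k=1$, this is simply called a \emph{percolating sequence}.

It will be convenient to work with the composition $\pi=\psi_1\circ\dots\circ\psi_N$. This maps each layer into itself and $J_N=\pi^{-1}(J_0)$, so the condition $J_N=E(H)$ says exactly that
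\begin{equation}\label{eq:pi}
\pi(e)=e_i\quad\text{for all } i\in[k]\text{ and } e\in H_i.
\end{equation}
In other words, a layered percolating sequence is a way of folding each layer onto its seed.

For $I\subseteq[k]$, let $H_I=\bigcup_{i\in I}H_i$. A \emph{relocation} of $H_I$ is a subgraph of $H$ which dominates $H_I$ and contains more than $|I|$ seeds. The \emph{layers can be relocated} if $H_I$ has a relocation whenever $\emptyset\neq I\subsetneq[k]$.

The only inequality we need is an additive form of the usual Cauchy--Schwarz inequality across a cut.

\begin{lemma}\label{lem:CS}
Let $\phi$ be a cut involution of $H$, let $J\subseteq E(H)$ and write $J^\pm=(\phi^\pm)^{-1}(J)$. Then every bounded symmetric measurable $U:[0,1]^2\to[0,\infty)$ satisfies
\[2t_J(U)\leq t_{J^+}(U)+t_{J^-}(U).\]
\end{lemma}

\begin{proof}
Split $J$ into the edges that meet $L$, those that meet $R$ and those inside $X$. Let $f$, $g$ and $h$, respectively, be the expectations of $\prod U(x_u,x_v)$ over these three sets, conditional on $(x_v)_{v\in X}$. As the variables indexed by $L$ and $R$ are independent, $t_J(U)=\EE[fgh]$, $t_{J^+}(U)=\EE[f^2h]$ and $t_{J^-}(U)=\EE[g^2h]$. The lemma therefore says that $\EE[(f-g)^2h]\geq0$, which holds because $h\geq 0$.
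\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a graphon $W$ and let $\lambda$ be the maximum of $t_J(W)^{1/|J|}$ over all nonempty $J\subseteq E(H)$. We must show that $E(H)$ attains this maximum, so we may assume that $\lambda>0$. Set $U=W/\lambda$. Then $t_J(U)\leq1$ for every $J\subseteq E(H)$, and we call $J$ \emph{tight} if $t_J(U)=1$. Since no edge set has density greater than $1$, we have two closure properties:
\begin{enumerate}
\item[(a)] the preimage of a tight set under a half-folding map is tight, by Lemma~\ref{lem:CS};
\item[(b)] an edge set which dominates a nonempty tight set is tight, since domination inequalities are unaffected by scaling $W$.
\end{enumerate}

Some tight set contains a seed. Indeed, by the choice of $\lambda$, there is a tight set containing some edge $e$. By~\eqref{eq:edge}, some automorphism of $H$ takes $e$ to the seed $\pi(e)$, and automorphisms preserve tightness.

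Now choose a tight set $J$ with as many seeds as possible and let $I=\{i:e_i\in J\}$, so that $I\neq\emptyset$. By~\eqref{eq:pi}, $H_I=\pi^{-1}(J)$, which is tight by~(a). If $I\neq[k]$, then a relocation of $H_I$ is tight by~(b) and has more seeds than $J$, a contradiction. Hence, $I=[k]$ and $E(H)=H_I$ is tight, as required.
\end{proof}

\section{Constructions of dominating graphs}\label{sec:examples}

For the subdivision of $K_{n,n}$, both hypotheses of Theorem~\ref{thm:main} can be checked by hand. Given a graphon $W$, we write $\deg(x)=\int W(x,y)\,dy$.

\begin{proof}[Proof of Theorem~\ref{thm:subdiv}]
Label the vertices as $a_i$, $b_j$ and $m_{ij}$ for $i,j\in[n]$, where $m_{ij}$ is joined to $a_i$ and $b_j$. We call $i$ the row index and $j$ the column index. Take the layers to be $H_1=\{a_im_{ij}:i,j\in[n]\}$ and $H_2=\{b_jm_{ij}:i,j\in[n]\}$, with seeds $a_1m_{11}$ and $b_1m_{11}$.

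For each $i>1$, exchanging the row indices $1$ and $i$ is a layer-preserving cut involution, with $L=\{a_1,m_{11},\dots,m_{1n}\}$ and $R=\{a_i,m_{i1},\dots,m_{in}\}$. One of its half-folding maps changes the row index $i$ to $1$ and does nothing else. The same applies to columns. Composing all of these maps changes every index to $1$, which gives~\eqref{eq:pi}.

Each layer is a disjoint union of $n$ copies of the star $S=K_{1,n}$. Let $D$ be the set of edges incident to $a_1$ or $b_1$. This contains both seeds and consists of two copies of $S$ sharing the leaf $m_{11}$. Thus, with $f(y)=\int W(x,y)\deg(x)^{n-1}\,dx$,
\begin{equation}\label{eq:stars}
t_D(W)=\EE[f^2]\geq\EE[f]^2=t_S(W)^2.
\end{equation}
It follows that $t_D(W)^{1/(2n)}\geq t_S(W)^{1/n}=t_{H_i}(W)^{1/n^2}$ for $i=1,2$. Hence, $D$ is a relocation of both layers and Theorem~\ref{thm:main} applies.
\end{proof}

In~\cite{CL24}, Theorem~\ref{thm:subdiv} arises as a special case of a more general construction, to which the same two stars apply. The \emph{$K_{2,s}$-replacement} of a graph $G$ is formed by deleting each edge $e$ and joining both of its ends to $s$ new vertices $m_{e,1},\dots,m_{e,s}$.

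\begin{theorem}\label{thm:replace}
If $G$ is a connected $d$-regular graph with a percolating sequence, then its $K_{2,s}$-replacement $H$ is dominating for every $s\geq1$.
\end{theorem}

\begin{proof}
By~\eqref{eq:pi}, a composition of half-folding maps sends every edge of $G$ to one edge $ab$. The preimages $A$ and $B$ of $a$ and $b$ then form a bipartition of $G$. As $G$ is connected, each of its cut involutions fixes a vertex and so preserves $A$ and $B$. Take the layers of $H$ to be the edges meeting $A$ and the edges meeting $B$, with seeds $am_{ab,1}$ and $bm_{ab,1}$.

A cut involution $\phi$ of $G$ extends to a layer-preserving cut involution of $H$ if we send $m_{e,r}$ to $m_{\phi(e),r}$ and add $m_{e,r}$ to $L$, $R$ or $X$ according to whether $e$ meets $L$, meets $R$ or lies in $X$. The corresponding composition of half-folding maps of $H$ sends $A$ to $a$, $B$ to $b$ and each $m_{e,r}$ to $m_{ab,r}$. For each $r>1$, the transposition of $m_{ab,1}$ and $m_{ab,r}$ is also a layer-preserving cut involution, so we may go on to fold $m_{ab,r}$ onto $m_{ab,1}$. This gives~\eqref{eq:pi}.

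Each layer is a disjoint union of copies of $S=K_{1,sd}$. The set $D$ of edges incident to $a$ or $b$ contains both seeds and consists of two copies of $S$ sharing $s$ leaves. Therefore,~\eqref{eq:stars} holds with
\[f(y_1,\dots,y_s)=\int W(x,y_1)\cdots W(x,y_s)\deg(x)^{s(d-1)}\,dx.\]
Thus, $D$ is again a relocation of both layers and Theorem~\ref{thm:main} applies.
\end{proof}

Let $\Gamma_1$ and $\Gamma_2$ be subgroups of a finite reflection group $\Gamma$, each generated by a subset of a fixed set of simple reflections. The associated \emph{reflection graph} is the bipartite graph between $\Gamma/\Gamma_1$ and $\Gamma/\Gamma_2$ in which cosets are adjacent when they intersect. Every reflection graph has a percolating sequence~\cite[Theorem~4.12]{CL17}. Theorem~\ref{thm:replace} therefore contains~\cite[Theorem~4.2]{CL24}, which is the case where $G$ is a connected regular reflection graph.

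\section{Concluding remarks}

{\bf Relocations that depend on the graphon.} In proving Theorem~\ref{thm:main}, we fixed $W$ before choosing a relocation. The same proof therefore works under a hypothesis which may be easier to verify. It is enough that, for each graphon $W$ and each nonempty $I\subsetneq[k]$, some subgraph $H'$ with more than $|I|$ seeds satisfies $t_{H'}(W)^{1/e(H')}\geq t_{H_I}(W)^{1/e(H_I)}$, where $H'$ is allowed to vary with $W$.

\vspace{3mm}
\noindent
{\bf Weakly norming graphs.} The limiting argument can also be removed from the proof in~\cite{CL17} that a graph $H$ with a percolating sequence is weakly norming, and what results is essentially Lov\'asz's argument for hypercubes. Given nonnegative bounded symmetric measurable functions $U_1$ and $U_2$ and a colouring $\chi:E(H)\to\{1,2\}$, let $t(\chi)=\EE[\prod_{uv\in E(H)} U_{\chi(uv)}(x_u,x_v)]$. The proof of Lemma~\ref{lem:CS} gives $2t(\chi)\leq t(\chi\circ\phi^+)+t(\chi\circ\phi^-)$. Hence, if $\chi$ maximises $t$, then so does the constant colouring $\chi\circ\pi$. For $0\leq p\leq1$, the density $t_H(pU_1+(1-p)U_2)$ is a weighted average of the $t(\chi)$ and so is at most $\max\{t_H(U_1),t_H(U_2)\}$. The set $\{U\geq0:t_H(U)\leq1\}$ is therefore convex, and the triangle inequality follows by homogeneity and monotonicity.

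\end{document}
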